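\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Corint}[Thmint]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\title[Exact \Cs-algebras as decreasing intersections]
{Realization of exact \Cs-algebras as decreasing intersections
of Cuntz algebras $\mathcal{O}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Suzuki's theorem that the reduced \Cs-algebra
of an ICC subgroup of a hyperbolic group is a decreasing intersection
of copies of $\mathcal{O}_2$. The proof applies without change to every
unital separable exact \Cs-algebra. It iterates a compact perturbation
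supplied by the Hahn--Banach theorem.
\end{abstract}
\maketitle

\section{Introduction}
By Kirchberg's embedding theorem \cite{KP}, a unital separable exact
\Cs-algebra always sits inside the Cuntz algebra $\mathcal{O}_2$.
Suzuki \cite{Suz1} asked how tightly a nuclear \Cs-algebra can be fitted
around an exact one. For the reduced \Cs-algebra of an ICC subgroup of a
hyperbolic group, he found ambient copies of $\mathcal{O}_2$ which shrink
to the algebra itself. The purpose of this note is to prove his theorem
more simply. The argument does not involve the group, and gives the
following statement, which to our knowledge is new.

\begin{Thmint}[Theorem \ref{Thm:Main}]\label{Thmint:Main}
Every unital separable exact \Cs-algebra is isomorphic to
$\bigcap_{n=1}^\infty B_n$ for some \Cs-algebras
$B_1\supset B_2\supset\cdots$, all isomorphic to $\mathcal{O}_2$.
\end{Thmint}

The reduced \Cs-algebra of a hyperbolic group is separable and exact
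\cite[Section 5.3]{BO}. It contains the reduced \Cs-algebra of each
subgroup, and both properties pass to \Cs-subalgebras. So the main
theorem of \cite{Suz1} follows, with no need for the ICC hypothesis.

\begin{Corint}[Suzuki \cite{Suz1, Suz2}]\label{Corint:hyp}
If a group $\Gamma$ embeds into a hyperbolic group, then
${\rm C}^\ast_{\rm r}(\Gamma)$ is isomorphic to the intersection of a
decreasing sequence of copies of $\mathcal{O}_2$.
\end{Corint}

We know of two earlier proofs. The original one \cite{Suz1}, for ICC
groups, takes crossed products of amenable, minimal, topologically free
quotients of the limit set. The shorter one in \cite[Section 3]{Suz2}
covers all countable groups with the approximation property (AP). It
starts from the algebras $C(\prod_{k\geq n}X)\rtimes\Gamma$ for an
amenable compact $\Gamma$-space $X$, and makes them simple by means of
the theorems of Dykema and Dykema--Smith on reduced free products. Both
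proofs identify the intersection through the AP, which for hyperbolic
groups comes from Ozawa's weak amenability theorem \cite{Oz}. Both end
with the absorption theorem \cite[Theorem 3.8]{KP}, which says that
$C\otimes\mathcal{O}_2\cong\mathcal{O}_2$ for simple unital separable
nuclear $C$.

The proof below dispenses with the AP, with crossed products and free
products and their simplicity criteria, and with the absorption theorem.
Beyond textbook material it uses only the next two results. The earlier
proofs rest on these as well, since they are steps in the proof of the
absorption theorem in \cite{KP}.
\begin{enumerate}[\upshape (I)]
\item (Kirchberg \cite[Theorem 2.8]{KP}.) Every unital separable exact
\Cs-algebra has a unital embedding into $\mathcal{O}_2$.
\item (R{\o}rdam \cite[Theorem 3.6]{Ror}; see
\cite[Proposition 0.7]{KP}.) For every unital endomorphism $\theta$ of
$\mathcal{O}_2$ there are unitaries $w_k\in\mathcal{O}_2$ with
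$\|w_k\theta(x)w_k^\ast-x\|\to0$ for all $x\in\mathcal{O}_2$.
\end{enumerate}

The source of the simplification is that we let the subalgebra
$A\subset\mathcal{O}_2$ move. To exclude one element outside $A$, we pass
to a smaller copy of $\mathcal{O}_2$ which need not contain $A$, but
contains a copy of $A$ that is close to it on a given finite set. We
repeat this along a dense sequence with summable errors. The copies of
$A$ then converge, and their limit is the intersection.

The tools have well-known origins. Detecting the distance to a
\Cs-subalgebra by almost commuting operators goes back to the bicommutant
theorems of Voiculescu \cite{Voi} (see \cite{Arv}) and Hadwin \cite{Had};
our starting point was Farah's version \cite{Far}. The unitary in Lemma
\ref{Lem:unitary} is a quasicentral cut-off of the symmetry in Rieffel's
distance formula \cite[Theorem 3.2]{Rie}. The combination of (I) and (II)
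in Lemma \ref{Lem:endo} is standard (cf.\ \cite{GS}), and the passage to
the limit is modeled on Elliott's approximate intertwining \cite{Ell}.
The closest recent result is due to Fima, Oppelmayer and Tao \cite{FOT}.
Using Rieffel's formula in a full amalgamated free product, they obtain
each unital separable exact \Cs-algebra as a Wijsman limit of unitary
conjugates of $\mathcal{O}_2$, meaning that the distance functions
converge pointwise. Those conjugates are not nested.

\subsection*{Structure of the paper}
Section \ref{Sec:single} shows how to exclude a single element.
Section \ref{Sec:gen} iterates this and proves Theorem \ref{Thmint:Main}.

\subsection*{Notation}
We write $B$ for $\mathcal{O}_2$. It is separable, nuclear, simple and
infinite dimensional \cite{Cun}. Subalgebras are \Cs-subalgebras
containing the unit, and representations, embeddings and endomorphisms
are unital $\ast$-homomorphisms. By simplicity, representations and
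endomorphisms of $B$ are isometric. The algebra of compact operators on a
Hilbert space $H$ is $\mathbb{K}(H)$, and
$\dist(x,Y):=\inf_{y\in Y}\|x-y\|$.

\section{Single element case}\label{Sec:single}
Throughout this section we are given a subalgebra $A\subset B$, a finite
set $F\subset A$, an element $b\in B$, and $\varepsilon>0$. We first
rotate $B$ away from $b$ inside a larger nuclear algebra.

\begin{Lem}\label{Lem:unitary}
There are a separable nuclear \Cs-algebra $D$ containing $B$ as a
subalgebra and a unitary $u\in D$ such that
\[
\|uau^\ast-a\|<\varepsilon\quad(a\in F),\qquad
\dist(b,uBu^\ast)>\dist(b,A)-\varepsilon.
\]
\end{Lem}
\begin{proof}
Put $d:=\dist(b,A)$. If $d=0$, take $D=B$ and $u=1$. Otherwise the
Hahn--Banach theorem gives $f\in B^\ast$ with $\|f\|=1$, $f|_A=0$ and
$f(b)=d$. By the polar decomposition of $f$ and the GNS construction, we
can represent $B$ on a separable Hilbert space $H$ so that
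$f(x)=\langle x\xi,\eta\rangle$ for unit vectors $\xi,\eta\in H$. Since
$B$ is simple, unital and infinite dimensional, $B\cap\mathbb{K}(H)=0$.
The algebra $D:=B+\mathbb{K}(H)$ is an extension of $B$ by
$\mathbb{K}(H)$, so it is separable and nuclear.

The subspace $H_0:=\overline{A\xi}$ reduces $A$, contains $\xi$, and is
orthogonal to $\eta$. Take an approximate unit $(h_k)_k$ of
$\mathbb{K}(H_0)$ consisting of positive contractions which asymptotically
commute in norm with each element of $A|_{H_0}$ (a quasicentral
approximate unit \cite[Theorem 1.2.1]{BO}). Extend $h_k$ by zero on
$H_0^\perp$, and put $u_k:=\exp(i\pi h_k)\in1+\mathbb{K}(H)$. We have
$\|h_ka-ah_k\|\to0$ for $a\in A$, $h_k\xi\to\xi$, and $h_k\eta=0$. By
functional calculus,
\[
\|u_kau_k^\ast-a\|\to0\quad(a\in A),\qquad
u_k\xi\to-\xi,\qquad u_k\eta=\eta.
\]
In particular
$\langle(b-u_k^\ast bu_k)\xi,\eta\rangle
=d-\langle bu_k\xi,\eta\rangle\to2d$.
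So for large $k$, the unitary $u:=u_k$ satisfies the first required
inequality and $\|b-u^\ast bu\|>2(d-\varepsilon)$.

Let $c\in B$. The quotient map $D\to D/\mathbb{K}(H)=B$ sends
$u^\ast bu-c$ to $b-c$, whence $\|b-c\|\leq\|u^\ast bu-c\|$. Therefore
\[
\|b-u^\ast bu\|\leq\|b-c\|+\|u^\ast bu-c\|
\leq2\|u^\ast bu-c\|=2\|b-ucu^\ast\|.
\]
Taking the infimum over $c$ gives the second inequality.
\end{proof}

Next we bring the rotated copy back into $B$.

\begin{Lem}\label{Lem:endo}
There is an endomorphism $\rho$ of $B$ such that
\[
\|\rho(a)-a\|<\varepsilon\quad(a\in F),\qquad
\dist(b,\rho(B))>\dist(b,A)-\varepsilon.
\]
\end{Lem}
\begin{proof}
Take $D$ and $u$ from Lemma \ref{Lem:unitary} for $\varepsilon/2$.
Nuclear algebras are exact, so (I) gives an embedding
$\theta\colon D\to B$. Apply (II) to $\theta|_B$. After conjugating
$\theta$ by a unitary of $B$, we may assume
$\|\theta(x)-x\|<\varepsilon/2$ for $x\in F\cup\{b\}$. Define
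$\rho(x):=\theta(uxu^\ast)$ for $x\in B$. As $\theta$ is isometric,
\begin{gather*}
\|\rho(a)-a\|\leq\|uau^\ast-a\|+\|\theta(a)-a\|<\varepsilon
\quad(a\in F),\\
\dist(b,\rho(B))\geq\dist(b,uBu^\ast)-\|\theta(b)-b\|
>\dist(b,A)-\varepsilon.\qedhere
\end{gather*}
\end{proof}

\section{General case}\label{Sec:gen}
Composing the endomorphisms of Lemma \ref{Lem:endo} yields the main
theorem.

\begin{Thm}\label{Thm:Main}
Let $A$ be a unital separable exact \Cs-algebra. There are subalgebras
$B=B_1\supset B_2\supset\cdots$, all isomorphic to $\mathcal{O}_2$, and
an embedding $\sigma\colon A\to B$ with
$\sigma(A)=\bigcap_{n=1}^\infty B_n$.
\end{Thm}
\begin{proof}
By (I) we may assume that $A$ is a subalgebra of $B$. Fix dense sequences
$(x_n)_{n=1}^\infty$ in $B$ and $(y_n)_{n=1}^\infty$ in $A$. We define
endomorphisms $\sigma_n$ of $B$ recursively, starting with
$\sigma_1:=\id_B$, and put $B_n:=\sigma_n(B)\cong\mathcal{O}_2$. Given
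$\sigma_n$, choose $b_n\in B$ and then $a_n\in A$ with
\begin{align}
\|x_n-\sigma_n(b_n)\|&<\dist(x_n,B_n)+2^{-n},\label{eq:b}\\
\|b_n-a_n\|&<\dist(b_n,A)+2^{-n}.\label{eq:a}
\end{align}
Lemma \ref{Lem:endo} gives an endomorphism $\rho_n$ of $B$ with
\begin{align}
\|\rho_n(a)-a\|&<2^{-n}
\quad\text{for }a\in\{a_1,\ldots,a_n,y_1,\ldots,y_n\},\label{eq:fix}\\
\dist(b_n,A)&<\dist(b_n,\rho_n(B))+2^{-n}.\label{eq:far}
\end{align}
Set $\sigma_{n+1}:=\sigma_n\circ\rho_n$. Then $B_{n+1}\subset B_n$.

Since $\|\sigma_{n+1}(a)-\sigma_n(a)\|=\|\rho_n(a)-a\|$, it follows from
\eqref{eq:fix} that the isometries $\sigma_n$ converge at each $y_k$,
and hence at each point of $A$. The limit is an embedding
$\sigma\colon A\to\bigcap_n B_n$. Summing \eqref{eq:fix} also gives
\begin{equation}\label{eq:tail}
\|\sigma(a_n)-\sigma_n(a_n)\|\leq\sum_{m\geq n}2^{-m}=2^{1-n}.
\end{equation}

Now let $x\in\bigcap_n B_n$. Choose a subsequence along which $x_n\to x$;
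all limits below are taken along it. As $x\in B_n$, we have
$\dist(x_n,B_n)\to0$, so $\sigma_n(b_n)\to x$ by \eqref{eq:b}. As
$x\in B_{n+1}$, we get
\[
\dist(b_n,\rho_n(B))=\dist(\sigma_n(b_n),B_{n+1})
\leq\|\sigma_n(b_n)-x\|\to0.
\]
By \eqref{eq:far} and \eqref{eq:a}, $\|b_n-a_n\|\to0$. Thus
$\sigma_n(a_n)\to x$, and $\sigma(a_n)\to x$ by \eqref{eq:tail}. The
algebra $\sigma(A)$ is closed, so it contains $x$.
\end{proof}

\begin{Rem}
Subalgebras of $\mathcal{O}_2$ are separable and exact, so Theorem
\ref{Thm:Main} characterizes the unital separable exact \Cs-algebras. It
applies to ${\rm C}^\ast_{\rm r}(\Gamma)$ for every countable exact group
$\Gamma$. In this generality, the construction of \cite{Suz2} gives an
intersection lying between ${\rm C}^\ast_{\rm r}(\Gamma)$ and the group
von Neumann algebra, which is identified there with
${\rm C}^\ast_{\rm r}(\Gamma)$ when $\Gamma$ has the AP.
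\end{Rem}

\begin{Rem}
The embedding $\sigma$ is produced by the proof and is not prescribed in
advance. The dynamical constructions of \cite{Suz1, Suz2} are more
explicit, and carry information beyond Corollary \ref{Corint:hyp}. For
instance, they locate a decreasing sequence of nuclear algebras inside
the boundary crossed product, which our argument does not do.
\end{Rem}

\end{document}
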